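\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\def\beq{\begin{equation}}\def\eeq{\end{equation}}
\def\E{\mathbb{E}}

\begin{document}

\title{Yang--Mills action on a causal set from timelike triangles, and its continuum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a gauge field action on a causal set that uses only holonomies between causally related elements, and we prove that it has the correct continuum limit. In four dimensions it is $-5\pi(5W_1-9W_2+7W_3-2W_4)$, where $W_n$ is the sum of the Wilson terms of all triangles $p\prec r\prec q$ with exactly $n$ elements between $p$ and $q$. Its mean over Poisson sprinklings converges to the Yang--Mills action. A smeared version converges in mean square, at an explicit rate. The results hold in every dimension, for every compact gauge group and for arbitrary smooth fields, on causal diamonds and slabs of curved spacetimes in which causal geodesics are unique. In dimension at least three the number of layers is minimal. We also find the ratio of coefficients in Sverdlov's edge Lagrangian in closed form, and show that no choice of those coefficients gives the Maxwell action in the limit.
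\end{abstract}

\subsection*{Introduction}

A causal set is a locally finite partial order, intended as a replacement for spacetime \cite{BLMS}. It is compared with a Lorentzian manifold by sprinkling: one takes a Poisson process of density $\rho$ and keeps only the causal relation $\prec$ among its points. Since no tensor indices survive, a gauge field has to be described by its holonomies. We write $U(p,q)=U(q,p)^{-1}$ for the parallel transport along the geodesic from $q$ to $p$, in a unitary representation of a compact group. For electromagnetism one may use the line integral $a(p,q)$ of the potential instead. The sum of $a$ around a contour is the flux $\Phi$.

The obstacle to building an action is non-locality. Let $n(p,q)$ be the number of elements strictly between $p$ and $q$. A small value of $n(p,q)$ does not make $p$ and $q$ close, because they may be far apart along a nearly null direction. In dimension $d\ge3$ almost all pairs with small $n(p,q)$ are of this kind, and a field cannot be treated as constant between them.

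Earlier gauge Lagrangians were derived inside a single Alexandrov set on which the field is nearly constant. Those of \cite{Gauge,SB} use spacelike as well as timelike holonomies, and the frame is chosen in a field-dependent way. The closest work to ours is that of Sverdlov \cite{Edges}, who removed both features by proposing
\beq S_{A,B}=\sum_{n(p,q)=2}\Big(A\sum_{(r,s)}\Phi^2(prqsp)+B\sum_{r\prec s}\Phi^2(prsqp)\Big). \label{SAB}\eeq
Here $r,s$ are the two elements between $p$ and $q$, and we count ordered pairs $(r,s)$. The ratio $A/B$ is tuned so that a constant field gives a multiple of $F_{\mu\nu}F^{\mu\nu}$ for each direction of $q-p$. The highly boosted pairs are assumed to be harmless. A recent plaquette construction \cite{Xu} is also conditional, since it assumes shape-regular plaquettes.

For scalar fields there is another approach. Sorkin \cite{Sorkin} cancelled the contribution of the light cone by an alternating sum over layers, and proposed smearing the layers to damp fluctuations. This was extended to higher dimensions and to gravity in \cite{BD,DG,ASS}. The limit of the mean d'Alembertian in four curved dimensions without caustics was obtained in \cite{BBD}, and a different, local scalar operator was studied in Minkowski space in \cite{BK}. To our knowledge, no continuum limit has been proved for a gauge field action on a sprinkling. We obtain one by combining the timelike holonomies of \cite{Edges} with the layer cancellation and smearing of \cite{Sorkin}.

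We now describe the action. Put $\langle X,Y\rangle={\rm Re\,tr}(X^\dagger Y)$. To a triangle $p\prec r\prec q$ assign the gauge invariant Wilson term \cite{Wilson}
\beq W(p,r,q)=\|U(p,r)U(r,q)U(q,p)-1\|^2 .\eeq
For a Maxwell field we take $W=\Phi^2(prqp)$, so that the action is exactly quadratic. The proofs are the same in both cases. Let $m=\lfloor d/2\rfloor$ and
\beq R(y)=\prod_{i=0}^{m}\Big(1+\frac{d\,y}{d+4+2i}\Big),\qquad c_j=\sum_{i=0}^j(-1)^i\binom ji R(i). \label{cj}\eeq
Then $c_{m+1}\neq0$, and $c_j=0$ for $j>m+1$. For $0<\epsilon\le1$ put $K=\epsilon\rho$ and define
\beq S=-\beta_d\,\epsilon^3K^{4/d-1}\sum_{p\prec r\prec q}\omega\big(n(p,q)-1\big)\,W(p,r,q), \label{S}\eeq
\beq \omega(n)=\sum_{j\le n}c_j\binom nj\epsilon^j(1-\epsilon)^{n-j},\qquad
\beta_d=\frac{8(d+1)(d+2)\,(\frac d2+2)_{m+1}\,k_d^{1+4/d}}{\pi^{d/2-1}\,\Gamma(2+\frac4d)\,\Gamma(m+1-\frac d2)} . \label{omega}\eeq
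Here $(x)_j=x(x+1)\cdots(x+j-1)$, and $k_d\tau^d$ is the volume of a flat Alexandrov set of height $\tau$. For $\epsilon=1$ we have $\omega(n)=c_n$. Let $W_n$ be the sum of $W$ over triangles with $n(p,q)=n$. Since $k_4=\pi/24$, the case $d=4$, $\epsilon=1$ reads
\beq S=-5\pi\,(5W_1-9W_2+7W_3-2W_4). \eeq

Throughout, the spacetime is smooth and globally hyperbolic, with signature $(+,-,\dots,-)$. We assume that \emph{two causally related points are joined by only one causal geodesic}, which is what makes $U(p,q)$ unambiguous. Minkowski space, de Sitter space and suitable neighborhoods of any point of any spacetime have this property.

We sprinkle into a compact region $M=M^+\cap M^-$, where $M^\pm$ are closed and $J^\pm(M^\pm)=M^\pm$. We call $M$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(R1)] Near $\partial M^+\cap\partial M^-$ the two boundaries are smooth and transversal.
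\item[(R2)] If a null geodesic runs from $p\in\partial M^+$ to $q\in\partial M^-$, with $p\ne q$, then at one end at least the corresponding boundary is smooth and is not tangent to the geodesic.
\end{itemize}
A slab between disjoint compact spacelike Cauchy surfaces is admissible, and so is a light cone cut off by a spacelike Cauchy surface. A causal diamond is admissible too, because a failure of (R1) or (R2) would produce a null geodesic between its tips.

\medskip\noindent{\bf Theorem 1.} \emph{Let $d\ge2$, let $M$ be admissible, and let the gauge field be smooth near $M$. Put $S_{YM}=-\frac14\int_M\langle F_{\mu\nu},F^{\mu\nu}\rangle$. There is a constant $C$ such that, for all $2\le K\le\rho$,}
\beq |\E S-S_{YM}|\le C K^{-1/d}\log K,\qquad {\rm Var}\,S\le C\,\frac{K^2\log^2K}{\rho}. \label{Main}\eeq

In particular the mean converges for the unsmeared action, $K=\rho$. For $K=\rho^{d/(2d+2)}$ the root mean square of $S-S_{YM}$ is $O(\rho^{-1/(2d+2)}\log\rho)$. By the Borel--Cantelli lemma, $S\to S_{YM}$ then holds almost surely along $\rho=2^j$. The field need not vanish at the boundary, and no boundary or curvature term appears.

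\medskip\noindent{\bf Theorem 2.} \emph{Consider Maxwell fields in Minkowski space of dimension $d\ge3$.}

\emph{(a) Let $M$ be admissible, with nonempty interior. There are no functions $A(\rho)$, $B(\rho)$ such that $\E S_{A,B}\to S_{YM}$ for all smooth fields.}

\emph{(b) Suppose that $\rho^{4/d-1}\sum_{j=0}^{m+1}c'_jW_{j+1}$, with constant $c'_j$, has bounded mean as $\rho\to\infty$ for every admissible region and smooth field. Then $(c_j')$ is a multiple of $(c_j)$.}

\medskip
Below, $\alpha(p,q)=J^+(p)\cap J^-(q)$ is the Alexandrov set and $V(p,q)$ is its volume. Integrals over points use the metric volume. The positive constants $c,C$ may depend on $M$ and on the fields, but not on $\rho$ or $K$.

\subsection*{Locality of the edges and choice of the weights}

The action with $\epsilon=1$ is local in the sense of \cite{Edges}: even in infinite Minkowski space, each holonomy almost surely enters finitely many terms. This is clear when it is the long side of a triangle. If it is the side $pr$, we use the argument of \cite{Edges}. In the rest frame of $pr$, any $q\succ r$ satisfies $\tau^2(p,q)\ge2\tau(p,r)(q^0-r^0)$, so the expected number of such $q$ with $n(p,q)\le m+2$ is finite. The side $rq$ is symmetric.

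This does not make the long edges negligible. They have to be cancelled by the weights. The Mecke formula \cite[Theorem 4.4]{LP} says that the expected sum over $j$-tuples of distinct sprinkled points is $\rho^j$ times the integral of the expected summand, with the $j$ points added to the sprinkling. For a Poisson variable $N$ of mean $\rho V$,
\[ \E\Big[\binom Nj\epsilon^j(1-\epsilon)^{N-j}\Big]=e^{-KV}\frac{(KV)^j}{j!}. \]
Let $\overline W(p,q)$ be the average of $W(p,r,q)$ over $r\in\alpha(p,q)$. Since $\alpha(p,q)\subset M$ for $p,q\in M$, we get
\beq \E S=-\beta_dK^{1+4/d}\int_{p\prec q,\ p,q\in M}f(KV)\,\overline W\,dp\,dq, \label{Mean}\eeq
where, by Eq.~\ref{cj},
\[ f(x)=xe^{-x}\sum_jc_j\frac{x^j}{j!}=x\,R\Big(x\frac{d}{dx}\Big)e^{-x}. \]
Integration by parts gives the Mellin transform
\beq \tilde f(s)=\int_0^\infty x^{s-1}f(x)\,dx=\Gamma(s+1)\frac{(\theta)_{m+1}}{(\frac d2+2)_{m+1}},\qquad \theta=2-\frac{sd}2 . \label{Mellin}\eeq
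Put $\ell=K^{-1/d}$, $v=(V/k_d)^{2/d}$ and $\psi(u)=f(k_du^{d/2})$, so that $f(KV)=\psi(v/\ell^2)$.

\medskip\noindent{\bf Lemma 1.} \emph{If $b$ is smooth and compactly supported on $[0,\infty)$, and $b(0)=0$, then for $T>0$}
\[ \Big|\int_0^\infty\psi(Tu)\,b(u)\,du\Big|\le C\,T^{-m-3}\sup|b^{(m+2)}| . \]

\noindent{\bf Proof.} The moment $\int u^j\psi(u)\,du$ is a multiple of $\tilde f$ at $\theta=1-j$. By Eq.~\ref{Mellin} it vanishes for $j=1,\dots,m+1$. We may therefore subtract from $b$ its Taylor polynomial of degree $m+1$. The remainder is at most $u^{m+2}\sup|b^{(m+2)}|$. $\square$

\medskip
To use this lemma we need $v$ and $\overline W$ to be smooth up to the light cone. The next two sections establish that.

\subsection*{Equation for holonomy and flux}

We use standard facts about globally hyperbolic spacetimes \cite{BEE}. Our causal geodesics have no conjugate points. Otherwise a slight extension of one would fail to maximize length, and a maximizing geodesic would be a second geodesic with the same ends. The causal vector $\log_pq=\exp_p^{-1}q$ is continuous in $(p,q)$, by uniqueness and non-imprisonment. By the inverse function theorem it extends smoothly to a neighborhood of the set of causal pairs. So do $U(p,q)$ and
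\[ \sigma(p,q)=g(\log_pq,\log_pq), \]
which equals $\tau^2(p,q)$ on causal pairs.

Near a causal pair with $p\ne q$, a pair is causal exactly when $\sigma\ge0$. If $\sigma(p,q)=0$, then $\alpha(p,q)$ is the null segment from $p$ to $q$. The triangle then retraces itself, so
\beq \sigma(p,q)=0\ \Longrightarrow\ W(p,r,q)=0\quad\hbox{for all }r\in\alpha(p,q). \label{Null}\eeq

For small triangles, write points of a chart as $x+\lambda X$. In the coordinates $X$ the metric $\lambda^{-2}g$ has components $g_{\mu\nu}(x+\lambda X)$. This \emph{rescaled family} is smooth in $(x,\lambda)$ down to $\lambda=0$, where it is flat. By strong causality, Alexandrov sets with bounded endpoints stay bounded in $X$ as $\lambda\to0$. The usual expansion of a small loop, up to the sign convention for $F$, is
\beq U(p,r)U(r,q)U(q,p)=1+\tfrac12F_{\mu\nu}(x)(r-p)^\mu(q-p)^\nu+O(\lambda^3). \label{Loop}\eeq
By Taylor's theorem, $\lambda^{-1}\log_pq$, $\lambda^{-2}\sigma$ and $\lambda^{-4}W$ are smooth functions of $x$, $\lambda$ and the rescaled points, including at $\lambda=0$.

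At $\lambda=0$ we have a constant field in flat space. Put $z=q-p$ and go to its rest frame, with the origin at the midpoint. The spatial density of $r\in\alpha(p,q)$ is proportional to $\tau/2-|\vec r\,|$. Hence the average of $r^ir^j$ is $\delta^{ij}\tau^2d/(4(d+1)(d+2))$. Since $W=\frac{\tau^2}4\|F_{0i}r^i\|^2$, we obtain
\beq \overline W=\gamma_d\,\sigma\,Q(z),\qquad \gamma_d=\frac{d}{16(d+1)(d+2)}, \label{Electric}\eeq
where $Q(z)=Q_{\mu\nu}z^\mu z^\nu$ and $Q_{\mu\nu}=-g^{\alpha\beta}\langle F_{\mu\alpha},F_{\nu\beta}\rangle$. This is the purely electric contribution found in \cite{Gauge,Edges}. The magnetic part will come from summing over the directions of $z$.

\subsection*{Integrals over thin Alexandrov sets}

The next lemma rests on the scaling used in Penrose's plane wave limit \cite{Penrose}. The leading behavior of $V$ near the light cone was found for $d=4$ in \cite{BBD}.

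\medskip\noindent{\bf Lemma 2.} \emph{Let $h(p,r,q)$ be smooth near the set of triples with $r\in\alpha(p,q)$, and consider causal pairs with $p\neq q$.}

\emph{(a) We have $\int_{\alpha(p,q)}h\,dr=\sigma^{d/2}h^\sharp(p,q)$, where $h^\sharp$ is smooth up to and including $\sigma=0$. Moreover $1^\sharp>0$.}

\emph{(b) Suppose that $h\ge0$ on these triples, and that $h=0$ on those with $\sigma(p,q)=0$. Then $h\le C\sigma(p,q)$ on $\alpha(p,q)$, locally uniformly in $(p,q)$.}

\emph{For the rescaled family, (a) holds smoothly and (b) holds locally uniformly in $(x,\lambda)$, including $\lambda=0$.}

\medskip\noindent{\bf Proof.} The parameters $(x,\lambda)$ can be carried through every step, so we suppress them. Work near a pair $(p_0,q_0)$. By a partition of unity in $r$ and time reversal, we may assume that $h$ vanishes for $r$ near $q_0$. Put $r=\exp_py$ and $D(y)=\sigma(r,q)$. In the relevant region, $\alpha(p,q)$ is the part of the fixed flat cone $\mathcal C$ of future causal vectors $y$ on which $D\ge0$.

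We use the following elementary fact. Let a function $G$ and a compactly supported integrand depend smoothly on parameters. Suppose that, on the support, $\{G=0\}$ is regular, misses the vertex of $\mathcal C$ and is transversal to $\partial\mathcal C$. Then the integral over $\mathcal C\cap\{G\ge0\}$ is smooth in the parameters. To see this, localize. Near $\{G=0\}$ take $G$ as a coordinate, together with the defining function of $\mathcal C$ where needed. The domain then does not move.

If $(p_0,q_0)$ is timelike, this fact applies to $G=D$, because a tangency of the two cones would give a null geodesic from $p_0$ to $q_0$. So assume that $(p_0,q_0)$ is null.

\emph{Step 1: expansion of $D$.} Choose a frame at $p$ in which
\[ g(y,y)=y^+y^--|y_\perp|^2,\qquad z=\log_pq=e_++\sigma e_- . \]
To do so, take $e_-$ along a fixed null vector field not parallel to $z$, normalized by $g(z,e_-)=\frac12$. Then $(p,e_+,\sigma)$ are smooth coordinates on pairs, and the frame can be taken to depend only on $(p,e_+)$. Write $t=y^+$. For pairs near $(p_0,q_0)$, the set $\alpha(p,q)$ is close to the null segment. Thus $y^-$ and $y_\perp$ are small, and $0\le t\le t_1<1$ on the support of $h$.

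By the Gauss lemma, $D(y)$ and $g(z-y,z-y)$ have the same value and differential at $y=tz$. Their difference is therefore a quadratic form in $(y^--t\sigma,y_\perp)$ with smooth coefficients. Since $|y_\perp|^2\le ty^-$ on $\mathcal C$, we get there
\beq D=(1-t)(\sigma-y^-)-\mathcal A_t(y_\perp)+O\big((\sigma+y^-)^{3/2}\big), \label{Dexp}\eeq
where $\mathcal A_t$ is a quadratic form depending smoothly on $(t,p,e_+)$.

\emph{Step 2: positivity.} We claim that
\[ \mathcal B_t(\eta)=|\eta|^2+\frac t{1-t}\mathcal A_t(\eta) \]
is positive definite for $0\le t<1$. Fix $0<t<1$ and $\sigma(p,q)=0$, and consider
\[ \mathcal E(r)=\frac{\sigma(p,r)}t+\frac{\sigma(r,q)}{1-t}. \]
Its gradient is $-2$ times the jump of velocity of the broken geodesic that visits $p,r,q$ at parameters $0,t,1$. Hence $y=te_+$ is a critical point. A vector in the kernel of the Hessian gives an unbroken Jacobi field vanishing at $p$ and $q$. There are no conjugate points, so the Hessian is nondegenerate.

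With $y^+=t+t'$, the quadratic part of $\mathcal E$ is
\[ \frac{t'y^-}{t(1-t)}-\frac{\mathcal B_t(y_\perp)}t+y^-\cdot(\hbox{a linear form in }y^-,y_\perp). \]
A shift of $t'$ absorbs the last term, so $\mathcal B_t$ is nondegenerate. Since $\mathcal B_0$ is positive definite, the claim follows by continuity.

\emph{Step 3: size of the set.} On $\mathcal C$ write $y_\perp=\sqrt{ty^-}\,\eta$ with $|\eta|\le1$. By Step 2,
\[ y^-+\frac{\mathcal A_t(y_\perp)}{1-t}=y^-\big(1-|\eta|^2+\mathcal B_t(\eta)\big)\ge c\,y^- . \]
Together with $D\ge0$ and Eq.~\ref{Dexp}, this gives $y^-\le C\sigma$ and $|y_\perp|^2\le C\sigma$.

\emph{Step 4: rescaling.} Put $\sigma=\delta^2$ and $y=(t,\delta^2Y^-,\delta Y_\perp)$. This preserves $\mathcal C$ and has Jacobian $|\delta|^d$. By Step 3 the domain of integration stays bounded, so we may insert a fixed cutoff that is even in $Y_\perp$ and supported in $t<1$. By Step 1, $G=D/\delta^2$ is smooth through $\delta=0$, where it equals
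\[ G_0=(1-t)(1-Y^-)-\mathcal A_t(Y_\perp). \]
At the vertex $G_0=1$. The vector field $2Y^-\partial_-+Y_\perp\cdot\partial_\perp$ is tangent to $\partial\mathcal C$. Applied to $G_0$ it gives $2G_0-2(1-t)$, which is nonzero where $G_0=0$.

The elementary fact now shows that $|\delta|^{-d}\int h\,dr$ is smooth in $(p,e_+,\delta)$. It is even in $\delta$, by the substitution $Y_\perp\to-Y_\perp$. A smooth even function of $\delta$ is a smooth function of $\delta^2$, also in the presence of parameters \cite{Whitney}. The limiting domain has interior points $(t,\frac12,0)$ for all $0<t<1$, so $1^\sharp>0$. This proves (a).

For (b), Taylor's theorem gives $h=\delta L_t(Y_\perp)+O(\delta^2)$ with $L_t$ linear. For $0<t<1$ and small $Y_\perp$ and $\delta$, the points $(t,\frac12,\pm Y_\perp)$ lie in the domain. So $h\ge0$ forces $L_t=0$. $\square$

\medskip
It follows that $v$ is $\sigma$ times a smooth positive function. By Eq.~\ref{Null}, $\overline W$ is smooth and vanishes at $\sigma=0$. We also have, uniformly for $p\prec r\prec q$ in $M$,
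\beq c\,\sigma^{d/2}\le V\le C\sigma^{d/2},\qquad W\le C\sigma,\qquad g(z_r,z_r)\le C\sigma, \label{Uniform}\eeq
where $\sigma=\sigma(p,q)$ and $z_r=\log_rq-\log_rp$. For the last bound, note that $z_r$ is a sum of future causal vectors and is null when $\sigma=0$, so (b) applies. Uniformity follows from compactness away from the diagonal, and from the rescaled family near it.

\subsection*{Contribution of the long edges}

We split Eq.~\ref{Mean} by a finite smooth partition of unity $\chi(p,q)$ on the compact set of causal pairs in $M$. As in \cite{BBD}, there are three kinds of pieces: near a timelike pair, near a null pair with $p\ne q$, and near the diagonal. On pieces of the first kind $V\ge c$, so they are exponentially small in $K$.

For the second kind, note that a causal pair lies in $M$ exactly when $p\in M^+$ and $q\in M^-$. By (R2) and time reversal, we may assume that either $p$ is interior to $M^+$, or $\partial M^+$ is smooth at $p$ and not tangent to the null geodesic. The gradient of $v$ with respect to $p$ is a nonzero multiple of the null tangent. In the boundary case it is not normal to $\partial M^+$, since a null normal is also tangent.

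So, for each fixed $q$, we can use $v$ as a coordinate of $p$. In the boundary case we use a defining function of $M^+$ as a second coordinate. Neither constraint then involves $v$. Integrating over $q$ and over the other coordinates of $p$ leaves
\beq \ell^{-d-4}\int_0^\infty\psi(v/\ell^2)\,b(v)\,dv, \eeq
where $b$ is smooth and compactly supported, with $b(0)=0$. By Lemma 1 this is $O(\ell^{2m+2-d})$. Since $2m+2-d\ge1$, the long edges contribute $O(\ell)$.

\subsection*{Electric and magnetic contributions of the short edges}

Now let $\chi$ be supported near a point of the diagonal. In a chart put $z=q-p$, and choose a base point $x$ as follows. In the interior of $M^-$ take $x=p$. Otherwise, in the interior of $M^+$, take $x=q$. In the remaining case, (R1) gives coordinates with $M^+=\{x^0\ge0\}$ and $M^-=\{x^1\le0\}$, and we take $x=(p^0,q^1,p^2,\dots,p^{d-1})$. In every case $(x,z)$ are coordinates on pairs, with unit Jacobian, and a causal pair lies in $M$ exactly when $x\in M$.

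In an orthonormal frame at $x$ write $z=\lambda(1,w)$. We take the support of $\chi$ so small that $\lambda\le\lambda_0$ on it, with $\lambda_0$ small. With $\lambda=\ell t$, this piece of Eq.~\ref{Mean} becomes
\beq -\beta_d\int_Mdx\int_0^{\lambda_0/\ell}t^{d+3}\,I(\ell t,t^2)\,dt,\qquad I(\lambda,T)=\int_{u\ge0}\psi(Tu)\,H\,d^{d-1}w . \label{Short}\eeq
Here $u=v/\lambda^2$, and $H$ is $\chi\overline W/\lambda^4$ times a smooth volume factor equal to $1$ at $\lambda=0$. By Lemma 2, $u$ and $H$ are smooth in $(x,\lambda,w)$, and $H=0$ where $u=0$. By Eq.~\ref{Electric}, at $\lambda=0$
\[ u=1-|w|^2,\qquad H=\chi(x,x)\,\gamma_d\,u\,Q(1,w). \]

We claim that, uniformly in $x$,
\beq |I(0,T)|\le C(1+T)^{-m-3},\qquad |I(\lambda,T)-I(0,T)|\le C\lambda(1+T)^{-m-3}. \label{Ibounds}\eeq
Split $H$ by a fixed cutoff into parts supported in $|w|\le\frac34$ and in $|w|\ge\frac12$. On the first part $u\ge c$. The bounds follow there by differentiating in $\lambda$, because $\psi(u)$ and $u\psi'(u)$ are bounded and decay faster than any power. On the second part, $u$ and $w/|w|$ are coordinates. The integral becomes $\int\psi(Tu)b(\lambda,u)\,du$, with $b$ smooth and $b(\lambda,0)=0$. For $T\le1$ the bounds are immediate. For $T\ge1$ apply Lemma 1 to $b(0,\cdot)$ and to $b(\lambda,\cdot)-b(0,\cdot)$. This proves the claim.

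Define
\[ \mathcal J(s)=\int_0^\infty t^{sd-1}I(0,t^2)\,dt . \]
By Eq.~\ref{Ibounds} it is holomorphic for $0<{\rm Re}\,s<(2m+6)/d$. This strip contains $s_*=1+4/d$. The inner integral in Eq.~\ref{Short} differs from $\mathcal J(s_*)$ by at most
\beq C\ell\int_0^{\lambda_0/\ell}(1+t)^{d-2m-2}dt+C\int_{\lambda_0/\ell}^\infty t^{d-2m-3}dt\le C\ell\log K . \eeq

It remains to compute $\mathcal J(s_*)$. For $\theta>0$, polar coordinates give
\beq \int_{|w|<1}(1-|w|^2)^{\theta-1}Q(1,w)\,d^{d-1}w=\frac{\pi^{(d-1)/2}\,\Gamma(\theta)}{\Gamma(\theta+\frac{d-1}2)}\Big(Q_{00}+\frac{\sum_iQ_{ii}}{2\theta+d-1}\Big). \label{Ball}\eeq
For $0<s<4/d$ the double integral defining $\mathcal J$ converges absolutely. Integrating over $t$ first, and putting $\theta=2-sd/2$, we get
\beq \mathcal J(s)=\chi(x,x)\,\frac{\gamma_d\,\tilde f(s)}{d\,k_d^{\,s}}\;\frac{\pi^{(d-1)/2}\,\Gamma(\theta)}{\Gamma(\theta+\frac{d-1}2)}\Big(Q_{00}+\frac{\sum_iQ_{ii}}{2\theta+d-1}\Big). \eeq
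By the identity theorem this holds in the whole strip. At $s=s_*$ we have $\theta=-d/2$, so the last bracket is
\beq Q_{00}-\sum_iQ_{ii}=-\langle F_{\mu\nu},F^{\mu\nu}\rangle . \eeq
Thus the electric and magnetic terms appear in the correct ratio without any tuning.

Finally we use Eq.~\ref{Mellin}, together with $(\theta)_{m+1}\Gamma(\theta)=\Gamma(\theta+m+1)$ and $\Gamma(-\frac12)=-2\sqrt\pi$. They give
\[ \mathcal J(s_*)=\chi(x,x)\,\frac{\gamma_d\,\pi^{d/2-1}\,\Gamma(2+\frac4d)\,\Gamma(m+1-\frac d2)}{2d\,k_d^{1+4/d}\,(\frac d2+2)_{m+1}}\,\langle F_{\mu\nu},F^{\mu\nu}\rangle . \]
The fraction equals $1/(4\beta_d)$. Summing over the partition of unity and adding the long edges proves the first bound in Eq.~\ref{Main}.

\subsection*{Fluctuations of the action}

The Poincar\'e inequality for a Poisson process \cite[Theorem 18.7]{LP} states that a square integrable functional satisfies
\beq {\rm Var}\,S\le\rho\int_M\E(\Delta_xS)^2\,dx, \label{Poincare}\eeq
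where $\Delta_xS$ is the change in $S$ when the point $x$ is added. It applies here because $|S|$ is bounded by a multiple of the cube of the number of points.

Put $\pi_j(n)=\binom nj\epsilon^j(1-\epsilon)^{n-j}$. Then $\pi_j(n)\le e^j(\epsilon n)^je^{-\epsilon n}$ and $\pi_j(n+1)-\pi_j(n)=\epsilon(\pi_{j-1}(n)-\pi_j(n))$. Hence
\[ |\omega(n)|\le Ce^{-\epsilon n/2},\qquad|\omega(n+1)-\omega(n)|\le C\epsilon\,e^{-\epsilon n/2}. \]
Adding $x$ has two effects. A new pair with endpoint $x$ contributes $n$ triangles. An old pair with $p\prec x\prec q$ gains one triangle, and the weight of its $n$ old triangles changes. By Eq.~\ref{Uniform}, $W\le CV^{2/d}$. Writing $\xi(p,q)=(KV)^{2/d}e^{-\epsilon n(p,q)/4}$, we obtain
\beq |\Delta_xS|\le C\epsilon K^{2/d-1}(X_++X_-+Y), \label{Delta}\eeq
\[ X_+=\epsilon\sum_{q\succ x}\xi(x,q),\qquad X_-=\epsilon\sum_{p\prec x}\xi(p,x),\qquad Y=\epsilon^2\sum_{p\prec x\prec q}\xi(p,q). \]

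Let $\zeta(p,q)=e^{-KV(p,q)/8}$ on causal pairs in $M$, and $\zeta=0$ otherwise. For fixed $p\prec q$,
\[ \E\,\xi^2=(KV)^{4/d}\exp\big(-\rho V(1-e^{-\epsilon/2})\big)\le C\zeta^2 . \]
Adding points can only decrease $\xi$. By the Cauchy--Schwarz inequality, each expectation $\E[\xi(p,q)\xi(p',q')]$ arising in the Mecke formula is therefore at most $C\zeta(p,q)\zeta(p',q')$. Sorting the terms by the number of shared endpoints gives
\beq \E X_\pm^2\le C(N_1^2+\epsilon N_1),\qquad \E Y^2\le C(N_2^2+\epsilon N_1N_2+\epsilon^2N_2), \label{Second}\eeq
where
\[ N_1=\sup_xK\int\big(\zeta(x,y)+\zeta(y,x)\big)dy,\qquad N_2=\sup_xK^2\int_{p\prec x\prec q}\zeta(p,q)\,dp\,dq . \]

We estimate both in normal coordinates at $x$. By compactness, all the vectors and Jacobians involved are uniformly bounded. The causal vectors $z$ in a bounded set with $z^2\le t$ have volume at most $Ct\log(2+1/t)$, and at most $Ct$ if $d\ge3$. With Eq.~\ref{Uniform} this gives $N_1\le CK^{1-2/d}\log K$.

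For $N_2$ use the variables $z=\log_xq-\log_xp$ and $\log_xq$. For fixed $z$, the second variable lies in a flat Alexandrov set of volume $k_d(z^2)^{d/2}$. By Eq.~\ref{Uniform}, $V(p,q)\ge c(z^2)^{d/2}$. Integrating over a bounded set of causal vectors, we get
\[ N_2\le CK\int K(z^2)^{d/2}e^{-cK(z^2)^{d/2}}d^dz\le CK^{1-2/d}\log K . \]
Eqs.~\ref{Delta} and \ref{Second} now give $\E(\Delta_xS)^2\le C\epsilon^2\log^2K$. Since $\rho\epsilon^2=K^2/\rho$, Eq.~\ref{Poincare} completes the proof of Theorem 1. $\square$

\subsection*{Computing A/B, and why tuning it is not enough}

We now prove Theorem 2, so let the spacetime be Minkowski space with $d\ge3$. By the Mecke formula,
\beq \E S_{A,B}=\rho^4\int V^2e^{-\rho V}\Big(A\,\overline{\Phi^2(prqsp)}+P_dB\,\overline{\Phi^2(prsqp)}\Big)dp\,dq . \label{MeanAB}\eeq
The first average is over independent uniform $r,s\in\alpha(p,q)$. The second is conditioned on $r\prec s$, an event of probability $P_d=\Gamma(d+1)\Gamma(\frac d2)/(4\Gamma(\frac{3d}2))$ \cite{Meyer}.

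We test this on plane waves, with potential $G(\kappa\cdot x)\,e_\mu dx^\mu$. Here $\kappa$ is future null, $e$ is unit spacelike, and $e\cdot\kappa=0$. All these fields have $F_{\mu\nu}F^{\mu\nu}=0$.

Take a uniformly distributed chain from $p$ to $q$ with $n$ steps. With $z=q-p$, write its steps as $t_jz+b_j\kappa+\sqrt\sigma\,Y_j$, where $Y_j$ is orthogonal to $z$ and $\kappa$. Then $\sum t_j=1$, $\sum b_j=0$ and $\sum Y_j=0$. A step with $t_j>0$ is causal when $2b_j\,\kappa\cdot z/\sigma\ge|Y_j|^2/t_j-t_j$. Integrating out the $b_j$ leaves a density proportional to
\[ \Big(1-\sum_j|Y_j|^2/t_j\Big)_+^{n-1}. \]
Given the $t_j$, the vector $(Y_j/\sqrt{t_j})$ is thus spherically distributed in a space of dimension $(n-1)(d-2)$, with variance $1/((n-1)d+2)$ in each direction. It follows that $(t_j)$ has the Dirichlet law with all parameters $d/2$. It also follows that the $e\cdot Y_j$ have mean zero and conditional covariance $(t_i\delta_{ij}-t_it_j)/((n-1)d+2)$.

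Regard $G$ as a function of $t\in[0,1]$ along $p+tz$. Let $\bar G$ be its average, and $\bar G_j$ its average over the $j$-th step. The flux around the chain, closed by $qp$, is $\sqrt\sigma\sum_j\bar G_j\,e\cdot Y_j$. It has mean zero and mean square $\sigma\mathcal K_n(G)$, where
\beq \mathcal K_n(G)=\frac{\E\big[\sum_jt_j\bar G_j^2-\bar G^2\big]}{(n-1)d+2}. \label{Kn}\eeq
The flux around $prqsp$ is a difference of two independent triangle fluxes. So the bracket in Eq.~\ref{MeanAB} equals $\sigma\,(2A\mathcal K_2(G)+P_dB\mathcal K_3(G))$.

Take $G^{(1)}=t-\frac12$ and $G^{(2)}=(t-\frac12)^2$. The bracket in Eq.~\ref{Kn} is the variance of $G$ minus its average variance within the steps. For these two functions it equals, respectively,
\[ \frac1{12}\Big(1-\sum_jt_j^3\Big),\qquad \frac1{180}\Big(1-\sum_jt_j^5-15\sum_jt_j^3\big({\textstyle\sum_{i<j}t_i-\sum_{i>j}t_i}\big)^2\Big). \]
The Dirichlet moments $\E\prod_jt_j^{i_j}=\prod_j(\frac d2)_{i_j}/(\frac{nd}2)_{\sum i_j}$ then give
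\beq \mathcal K_2(G^{(1)})=\frac d{16(d+1)(d+2)},\qquad \mathcal K_3(G^{(1)})=\frac{d(2d+3)}{6(d+1)(3d+2)(3d+4)}, \eeq
\beq \frac{\mathcal K_2(G^{(2)})}{\mathcal K_2(G^{(1)})}=\frac1{9(d+3)},\qquad \frac{\mathcal K_3(G^{(2)})}{\mathcal K_3(G^{(1)})}=\frac{2d^2+7d+8}{9(2d+3)(3d+8)} . \label{Ratios}\eeq
Put $a_i=2A\mathcal K_2(G^{(i)})+P_dB\mathcal K_3(G^{(i)})$.

For a constant field, symmetry under rotations and reflections makes the bracket in Eq.~\ref{MeanAB} a combination of $F_{0i}F_{0i}$ and $F_{ij}F_{ij}$ in the rest frame of $z$. It is a multiple of $F_{\mu\nu}F^{\mu\nu}$ exactly when it vanishes on a constant plane wave, that is, when $a_1=0$. The ratio sought in \cite{Edges} is therefore
\beq \frac AB=-\frac{4(d+2)(2d+3)}{3(3d+2)(3d+4)}\,P_d,\qquad\hbox{which is }-\frac{11}{560}\hbox{ for }d=4 . \eeq
However, the two ratios in Eq.~\ref{Ratios} are different, because
\[ (2d^2+7d+8)(d+3)-(2d+3)(3d+8)=d(2d^2+7d+4)>0 . \]
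So $a_1$ and $a_2$ are linearly independent forms in $(A,B)$.

\medskip\noindent{\bf Proof of Theorem 2(a).} Put $\mathcal N[h]=\rho^4\int V^2e^{-\rho V}\sigma h\,dp\,dq$. Causal pairs with $\sigma\le t$ have measure at most $Ct$, so $|\mathcal N[h]|\le C\rho^{2-4/d}$ for bounded $h$. For $h=(\kappa\cdot z)^2$ and $h=(\kappa\cdot z)^4$ we also have $\mathcal N[h]\ge c\rho^{2-4/d}$ for large $\rho$. This follows by integrating near one interior null pair with $\kappa\cdot z\ne0$.

For the profiles $\kappa\cdot x$ and $(\kappa\cdot x)^2$, Eq.~\ref{MeanAB} gives, respectively,
\[ a_1\mathcal N[(\kappa\cdot z)^2],\qquad a_1\mathcal N\big[(\kappa\cdot(p+q))^2(\kappa\cdot z)^2\big]+a_2\mathcal N[(\kappa\cdot z)^4]. \]
The cross term vanishes by the symmetry $t\to1-t$. If the mean converges to the Maxwell action, both expressions tend to zero. Then $a_1$ and $a_2$, and hence $A$ and $B$, are $o(\rho^{4/d-2})$.

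For any smooth field, cutting each contour into two triangles and using Eq.~\ref{Uniform} gives $\Phi^2\le C\sigma(p,q)$. Hence $|\E S_{A,B}|\le C(|A|+|B|)\rho^{2-4/d}\to0$. This is the wrong limit for a constant electric field. $\square$

\medskip\noindent{\bf Proof of Theorem 2(b).} Take $M=J^+(0)\cap\{x^0\le1\}$ and a constant magnetic field, so that $Q_{00}=0<\sum_iQ_{ii}$. Let $f_1(x)=xe^{-x}\sum c_j'x^j/j!$. As in Eq.~\ref{Mean}, the mean action is $\rho^{s_*}Z(\rho)$, where $Z(\rho)=\int f_1(\rho V)\overline W\,dp\,dq$.

For $z=\lambda(1,w)$, the allowed points $p$ fill a volume proportional to $(1-\lambda)^d$. By Eqs.~\ref{Electric} and \ref{Ball}, for $0<s<4/d$ and $\theta=2-sd/2$,
\[ \int_0^\infty\rho^{s-1}Z(\rho)\,d\rho=c\,k_d^{-s}\,\tilde f_1(s)\,\frac{\Gamma(\theta)}{\Gamma(\theta+\frac{d+1}2)}\,\frac{\Gamma(2\theta+d)}{\Gamma(2\theta+2d+1)} . \]
If the mean action is bounded, the left side is holomorphic for $0<{\rm Re}\,s<s_*$, and is $O(1/(s_*-s))$ as $s\uparrow s_*$. The factor multiplying $\tilde f_1$ has a pole at $\theta=-j$ for each integer $0\le j<d/2$. For even $d$ it also has a double pole at $\theta=-d/2$, which is $s=s_*$. Therefore $\tilde f_1$ vanishes at $\theta=0,-1,\dots,-m$.

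But $\tilde f_1(s)/\Gamma(s+1)$ is a polynomial of degree at most $m+1$. So it is a multiple of $(\theta)_{m+1}$, and by Eq.~\ref{Mellin}, $f_1$ is a multiple of $f$. $\square$

\subsection*{Scalar field}

The same proof covers a smooth charged scalar field $\phi$. Define $\hat\omega$ by Eqs.~\ref{cj} and \ref{omega}, with $R$ replaced by $\hat R(y)=\prod_{i=0}^m(1+d\,y/(2+2i))$. This gives the known scalar layer coefficients \cite{BD,DG}, which are $1,-9,16,-8$ for $d=4$. Put
\beq S_\phi=-\hat\beta_d\,\epsilon^2K^{2/d-1}\sum_{p\prec q}\hat\omega(n(p,q))\,|U(p,q)\phi(q)-\phi(p)|^2, \eeq
\[ \hat\beta_d=\frac{d\,(m+1)!\,k_d^{1+2/d}}{\pi^{d/2-1}\,\Gamma(1+\frac2d)\,\Gamma(m+1-\frac d2)} . \]
Then both bounds in Eq.~\ref{Main} hold for $S_\phi$, with limit $\frac12\int_M\langle D_\mu\phi,D^\mu\phi\rangle$. The changes in the proof are as follows.

The profile $f$ becomes $\hat R(x\,d/dx)e^{-x}$. Its Mellin transform is $\Gamma(s)(\theta)_{m+1}/(m+1)!$, where now $\theta=1-sd/2$. The moments of $\psi$ of orders $0,\dots,m$ vanish, so Lemma 1 holds with $T^{-m-2}$ and without the condition $b(0)=0$.

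The prefactor in the mean is $\ell^{-d-2}$, and the summand is $\lambda^2$ times a smooth function, so all error exponents are unchanged. We apply Eq.~\ref{Ball} to $Q_{\mu\nu}=\langle D_\mu\phi,D_\nu\phi\rangle$ and evaluate at $s=1+2/d$, where again $\theta=-d/2$. This gives $\mathcal J=-\chi(x,x)\,g^{\mu\nu}Q_{\mu\nu}/(2\hat\beta_d)$. Finally, the summand is bounded, so Eq.~\ref{Delta} holds with $\xi=e^{-\epsilon n/4}$, and the variance estimate is the same.

\subsection*{Conclusion}

The aim of \cite{Edges} was an electromagnetic action that is quadratic, uses only timelike holonomies, and couples each of them to finitely many others. Theorem 2 shows that, for $d\ge3$, the two contours proposed there do not give the Maxwell limit, even with $A/B$ correctly tuned. The action in Eq.~\ref{S} with $\epsilon=1$ has all three properties, and its mean has the correct limit. This remains true for non-abelian fields on curved backgrounds. After smearing, the continuum action is recovered from a single sprinkling.

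The result has three limitations. First, the proof does not cover spacetimes with causal cut points, where $V$ need not be smooth. Second, concentration is proved only for $K\log K\ll\rho^{1/2}$, a range we do not claim to be optimal. For the unsmeared action we prove convergence of the mean only. Third, the theorems concern the action evaluated on smooth fields. The stability of the discrete field equations and the path integral over all holonomies are separate questions.

\end{document}
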